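\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title{Convergence to Equilibrium for Finite Energy Weak Solutions to the Compressible Navier-Stokes Equations with van der Waals Type Pressure in 3D Bounded Domains}
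\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the pressure is not monotone, the steady states of the barotropic compressible Navier-Stokes equations are arbitrary measurable arrangements of several phases. For a class of such pressure laws in three-dimensional bounded domains, we prove that every finite energy weak solution stabilizes: the kinetic energy tends to zero, the pressure tends to a constant, and the volume of each phase has a limit. Unless these limits are degenerate in an explicit sense, the density converges strongly to a single, in general discontinuous, steady state. For laws of van der Waals type, degeneracy can occur only if a positive volume of fluid remains in the closed spinodal interval. No smallness, symmetry or pointwise bound on the density is assumed. The proof combines a Lyapunov functional built on the truncated pressure with a decomposition of the velocity which shows that the phases come to rest without mixing.
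\end{abstract}

Math Subject Classification: 35Q30; 35B40; 76N10.

\section{Introduction}

The motion of a viscous barotropic fluid in a bounded domain $\Om\subset\R^3$ is governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na p(\rho)=\mu\Delta u+(\mu+\lambda)\na\dv u .
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, and the viscosities are constants with $\mu>0$ and $2\mu+3\lambda\ge0$. The system is supplemented with
\begin{equation}\label{IB}
(\rho,\rho u)|_{t=0}=(\rho_0,m_0),\qquad u|_{\pa\Om}=0 .
\end{equation}
The pressure need not be increasing. We assume that, for some $\ga>\frac32$ and $a\ge1$,
\begin{equation}\label{P}
\begin{cases}
p\in C^1[0,\infty),\quad p(0)=0,\quad p>0\ \mbox{on }(0,\infty),\\
a^{-1}\rho^{\ga-1}-a\le p'(\rho)\le a\rho^{\ga-1}+a,\\
p'\mbox{ has finitely many zeros}.
\end{cases}
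\end{equation}
We call $p$ \emph{of van der Waals type} if, in addition, there are $0<\rho_-<\rho_+$ such that $p'<0$ on $(\rho_-,\rho_+)$ and $p'>0$ on $(0,\rho_-)\cup(\rho_+,\infty)$. The set $[\rho_-,\rho_+]$ is the closed spinodal interval. A pair $(\rho_\infty,0)$ is a steady state as soon as $p(\rho_\infty)$ is constant almost everywhere. Thus $\rho_\infty$ may take several values, the phases, on arbitrary measurable sets.

Global weak solutions with large data were constructed by Lions \cite{L2} and by Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP} for $p=\rho^\ga$. Feireisl \cite{F} extended the theory to non-monotone laws such as \eqref{P}, and Bresch-Jabin \cite{BJ} treated laws that need not be monotone even at large densities.

For increasing pressure, the large-time behavior is well understood. Convergence to a steady state was proved by Feireisl-Petzeltov\'a \cite{FP} and Novotn\'y-Stra\v{s}kraba \cite{NS1}. Fang-Zi-Zhang \cite{FZZ} found an exponential rate for solutions with bounded density, and Peng-Shi \cite{PS} removed this bound. Large potential forces were then included by Kang-Peng-Xiong \cite{KPX} and Song-Xiong \cite{SX}.

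For non-monotone pressure, the known results concern one-dimensional or symmetric motions. In one dimension, \eqref{NS} in Lagrangian coordinates describes a viscoelastic bar. Andrews-Ball \cite{AB} studied its convergence to equilibrium in the sense of Young measures. Pego \cite{Pe} proved strong convergence to a single steady state with discontinuous strain, together with the stability of such states; see also Hoff-Khodja \cite{HK} and Ducomet-Zlotnik \cite{DZ}. For the models without inertia we refer to Novick-Cohen--Pego \cite{NP}, Ball-\c{S}eng\"ul \cite{BS} and Park-Pego \cite{PP}. These works exploit the fact that the specific volume of each particle obeys a perturbed scalar ordinary differential equation. Moreover, in one dimension the specific volumes determine the positions of the particles. In three dimensions the flow can stir the phases without changing any specific volume, the steady states form a non-compact set, and the energy bounds $u$ only in $L^2$ in time. To our knowledge, it has remained open whether the solutions of \cite{F} converge as $t\to\infty$, and even whether their pressure does. We settle the second question, and the first one apart from an explicit degenerate case.

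Let us fix the class of solutions. We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$ and $\overline f$ for the mean of $f$ over $\Om$, and we set
\[
M:=\int_\Om\rho_0\,dx>0,\qquad \rho_s:=\frac M{|\Om|},\qquad G(\rho):=\rho\int_{\rho_s}^\rho\frac{p(h)}{h^2}\,dh,
\]
\[
E(t):=\int_\Om\Big(\frac12\rho|u|^2+G(\rho)\Big)dx,\qquad E_0:=\int_\Om\Big(\frac{|m_0|^2}{2\rho_0}+G(\rho_0)\Big)dx .
\]

\begin{definition}[\cite{F,FNP}]\label{def}
A finite energy weak solution of \eqref{NS}--\eqref{IB} is a pair $(\rho,u)$ with the following properties.

$\bullet$ $0\le\rho\in L^\infty(0,\infty;L^\ga(\Om))$ and $u\in L^2(0,\infty;H^1_0(\Om))$.

$\bullet$ The system \eqref{NS} holds in $\mathcal D'((0,\infty)\times\Om)$ and the initial data are attained weakly. After extension by zero, \eqref{NS}$_1$ holds in $\mathcal D'((0,\infty)\times\R^3)$.

$\bullet$ For every $b\in C^1[0,\infty)$ that is constant for large arguments,
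\begin{equation}\label{ren}
b(\rho)_t+\dv(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dv u=0\quad\mbox{in }\mathcal D'((0,\infty)\times\Om).
\end{equation}

$\bullet$ $E(t)\le E_0$ for a.e.\ $t$, and
\begin{equation}\label{en}
E'+\int_\Om\big(\mu|\na u|^2+(\mu+\lambda)(\dv u)^2\big)dx\le0\quad\mbox{in }\mathcal D'(0,\infty).
\end{equation}
\end{definition}

\begin{remark}
Such a solution has mass $M$ at all times. Since $G(\rho)\ge C^{-1}\rho^\ga-C$, it satisfies
\begin{equation}\label{ES}
\operatorname*{ess\,sup}_{t>0}\int_\Om(\rho|u|^2+\rho^\ga)\,dx+\int_0^\infty\|\na u\|_2^2\,dt\le C .
\end{equation}
Define $q_0\in(1,3)$ by $1/q_0=1/\ga+1/3$. The H\"older and Sobolev inequalities then give
\begin{equation}\label{ES2}
\|\rho u\|_{6/5}\le C\|\na u\|_2,\qquad \|\rho|u|^2\|_{q_0}\le C\|\na u\|_2^2 .
\end{equation}
\end{remark}

\begin{lemma}[\cite{F}]\label{exist}
Let $\Om$ be of class $C^{2+\nu}$, $\nu>0$, and let $p$ satisfy \eqref{P}. Suppose that $0\le\rho_0\in L^\ga(\Om)$, $m_0=0$ a.e.\ on $\{\rho_0=0\}$, and $|m_0|^2/\rho_0\in L^1(\Om)$. Then \eqref{NS}--\eqref{IB} has a finite energy weak solution.
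\end{lemma}

A number $P>0$ is called \emph{regular} if $p'(r)\ne0$ whenever $p(r)=P$. All but finitely many positive numbers are regular. On an interval of regular values, the solutions $r_1(P)<\dots<r_N(P)$ of $p(r)=P$ are $C^1$ functions of $P$. We impose the following condition.

\medskip
\noindent{\bf (N)} \emph{There are no constants $M_j\ge0$ with $\sum_jM_j=M$ such that $\sum_j M_j/r_j(P)=|\Om|$ on an open interval of regular values.}
\medskip

Conditions of this kind go back to \cite{AB,NP}. For the one-dimensional model without inertia, convergence can fail in their absence \cite{PP}. We show in the Appendix that (N) holds, for every $M$, for the van der Waals isotherms and for the cubic virial law.

Our main results are the following two theorems.

\begin{theorem}\label{T1}
Assume the hypotheses of Lemma \ref{exist} and {\rm(N)}, and let $(\rho,u)$ be any finite energy weak solution. Then there is a constant $P_\infty>0$ such that
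\begin{equation}\label{r1}
\operatorname*{ess\,lim}_{t\to\infty}\int_\Om\big(\rho|u|^2+|p(\rho)-P_\infty|\big)dx=0 .
\end{equation}
Moreover, let $r_1<\dots<r_N$ be the solutions of $p(r)=P_\infty$. There are $\alpha_j\ge0$ with $\sum_j\alpha_j=|\Om|$ and $\sum_j\alpha_jr_j=M$ such that, for every bounded continuous $f$,
\begin{equation}\label{r2}
\lim_{t\to\infty}\int_\Om f(\rho(t,x))\,dx=\sum_{j=1}^N\alpha_jf(r_j).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
In the situation of Theorem \ref{T1}, suppose either that only one $\alpha_j$ is positive, or that
\begin{equation}\label{nd}
P_\infty\mbox{ is regular}\qquad\mbox{and}\qquad\sum_{j=1}^N\frac{\alpha_j}{r_jp'(r_j)}\ne0 .
\end{equation}
Then there is a partition of $\Om$ into measurable sets $\Om_j$ with $|\Om_j|=\alpha_j$ such that
\begin{equation}\label{r3}
\rho(t)\to\rho_\infty:=\sum_{j=1}^Nr_j1_{\Om_j}\quad\mbox{strongly in }L^\ga(\Om)\mbox{ as }t\to\infty .
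\end{equation}
\end{theorem}

The sum in \eqref{nd} is the total compressibility of the limiting mixture. For laws of van der Waals type, let $\ell$ be the double tangent of $G$ given by Maxwell's construction. It touches $G$ at the densities $\rho_v<\rho_l$ of the saturated vapor and liquid.

\begin{corollary}\label{cor}
Let $p$ be of van der Waals type and assume the hypotheses of Theorem \ref{T1}.

$(i)$ If $\alpha_j=0$ whenever $r_j\in[\rho_-,\rho_+]$, then \eqref{r3} holds.

$(ii)$ For each value of $P_\infty$, at most one choice of $(\alpha_j)$ is not covered by Theorem \ref{T2}.

$(iii)$ If $\rho_v<\rho_s<\rho_l$, there is $\delta_0>0$, depending only on $p,M$ and $|\Om|$, such that \eqref{r3} holds for all solutions with $E_0<|\Om|\ell(\rho_s)+\delta_0$.
\end{corollary}

\begin{remark}
The data in Theorems \ref{T1} and \ref{T2} may be arbitrarily large and may contain vacuum, and phase transitions may occur at arbitrarily late times. In $(iii)$, the number $|\Om|\ell(\rho_s)$ is the least energy compatible with the mass $M$. No condition is placed there on the geometry of the initial phases or on the size of $\rho_0$ in $L^\infty$.
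\end{remark}

\begin{remark}
If at least two phases are present and \eqref{nd} fails, we prove \eqref{r1} and \eqref{r2}, but we do not know whether $\rho(t)$ converges. We do not claim a rate of convergence in any case.
\end{remark}

Let us explain the ideas of the proof. The starting point is the method of Peng-Shi \cite{PS}. They test the momentum equation with $\cB(\rho^\te-\overline{\rho^\te})$, where $\cB$ is a right inverse of the divergence, and add the result to the energy. A slowly growing function of the density makes pointwise bounds unnecessary, and the monotonicity of $p$ gives the pressure term a sign. We replace $\rho^\te$ by a truncation of $p(\rho)$ itself, which restores the sign for every pressure law. The resulting Lyapunov functional shows that the spatial oscillation of the pressure is square integrable in time (see \eqref{W}). It follows that only a finite amount of mass changes phase while the mean pressure stays near a given value, and (N) then yields Theorem \ref{T1}. This last argument is modeled on the one-dimensional ones in \cite{AB,NP}.

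The main difficulty is Theorem \ref{T2}, because we have no bound on $\int_0^\infty\|u\|_1dt$. We show instead that
\[
u=(\pa_t+u\cdot\na)\xi+w ,
\]
where $\xi\in L^2(0,\infty;H^1_0)$, and where $w$, $\dv w$ and $\curl w$ are integrable in time (see \eqref{dec}--\eqref{dec2}). The field $\xi$ again comes from inverting the divergence on a renormalized density. This decomposition implies that almost every particle has a final position. To exclude infinitely fine mixing, we show that particles of different phases cannot have the same final position. For this we use the logarithmic functional of Crippa-De Lellis \cite{CD}, in the setting of $L^1$ vorticity studied by Bouchut-Crippa \cite{BC}, with a corrector that removes the contribution of $\xi$ (see \eqref{L}).

Section 2 collects the tools. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4. The Appendix contains the proof of Corollary \ref{cor}, the verification of (N), and an extension to the singular van der Waals law. The letter $C$ stands for positive constants that may depend on the solution but not on $t$ or on the parameters $\eps,h,\tau$ below.

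\section{Preliminaries}

We extend $\rho$ and $u$ by zero outside $\Om$ and denote by $[f]_\eps$ the standard mollification of $f$ in space. The first lemma gathers known properties of the continuity equation.

\begin{lemma}\label{Lren}
Let $(\rho,u)$ be a finite energy weak solution, and let $b$ be as in \eqref{ren} with $b(0)=0$. Then $\rho\in C([0,\infty);L^1(\Om))$, and \eqref{ren} holds in $\mathcal D'((0,\infty)\times\R^3)$. Moreover,
\begin{equation}\label{com}
\pa_t[b(\rho)]_\eps+\dv([b(\rho)]_\eps u)=h_\eps,\qquad\|h_\eps\|_2\le C\|\na u\|_2 .
\end{equation}
\end{lemma}

The continuity in time is \cite[Lemma 6.15]{NS2}. The extension across $\pa\Om$ follows from Hardy's inequality, as in \cite[Lemma 3.3]{FNP} and \cite[Section 2]{PS}. Finally, \eqref{com} is obtained by mollifying \eqref{ren} and applying the commutator estimate \cite[Lemma 2.3]{L1} to $b(\rho)\in L^\infty$ and $u\in H^1$. We always use the continuous representative of $\rho$. By Fatou's lemma, $\|\rho(t)\|_\ga\le C$ for every $t$.

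Next we consider the Stokes problem
\begin{equation}\label{St}
-\Delta v+\na\pi=f,\quad\dv v=k-\overline k\quad\mbox{in }\Om,\qquad v|_{\pa\Om}=0,\qquad\overline\pi=0 .
\end{equation}

\begin{lemma}[\cite{AG,Ga}]\label{LSt}
Let $1<q<\infty$, $f\in W^{-1,q}(\Om)$ and $k\in L^q(\Om)$. Then \eqref{St} has a unique solution $(v,\pi)\in W^{1,q}_0\times L^q$, and
\[
\|v\|_{W^{1,q}}+\|\pi\|_q\le C\big(\|f\|_{W^{-1,q}}+\|k-\overline k\|_q\big).
\]
If $f\in L^q$ and $k\in W^{1,q}$, then also
\[
\|v\|_{W^{2,q}}+\|\pi\|_{W^{1,q}}\le C\big(\|f\|_q+\|k\|_{W^{1,q}}\big).
\]
\end{lemma}

We write $v=\cS(f,k)$ and $\cB k:=\cS(0,k)$. The operator $\cB$ plays the role of Bogovskii's operator in \cite{PS}. For $\varphi\in L^{6/5}(\Om)$, let $(z_\varphi,\pi_\varphi)$ solve \eqref{St} with $(f,k)=(\varphi,0)$. Then
\begin{align}
\int_\Om v\cdot\varphi\,dx&=\int_\Om(\na v:\na z_\varphi-\pi_\varphi\dv v)\,dx&&\mbox{for }v\in H^1_0,\label{du1}\\
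\int_\Om\cS(f,k)\cdot\varphi\,dx&=\int_\Om(f\cdot z_\varphi-k\pi_\varphi)\,dx&&\mbox{for }f\in L^{6/5},\ k\in L^2 .\label{du2}
\end{align}
Taking $f=0$ and $k=\dv v$ in \eqref{du2} and integrating by parts, we get
\begin{equation}\label{neg}
\|\cB\dv v\|_6\le C\|v\|_6\qquad\mbox{for }v\in H^1_0(\Om).
\end{equation}

\begin{remark}\label{Rtest}
Every $\Phi\in H^1(0,\infty;C^1(\overline\Om))$ that vanishes on $\pa\Om$ and has compact support in time is an admissible test function for \eqref{NS}$_2$. Indeed, let $\zeta_n\in\mathcal D(\Om)$ satisfy $0\le\zeta_n\le1$, $|\na\zeta_n|\le Cn$, and $\zeta_n=1$ at distance at least $1/n$ from $\pa\Om$. Then $\na(\zeta_n\Phi)$ is uniformly bounded and converges pointwise to $\na\Phi$, while all fluxes are integrable.
\end{remark}

We shall need two bounds for difference quotients. Let $\cM$ be the Hardy-Littlewood maximal operator, and let $k_h(x):=|x|^{-2}(|x|+h)^{-1}$ for $0<h<\frac12$.

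\begin{lemma}\label{Ldq}
The following inequalities hold for $x,x'$ outside a null set.

$(i)$ If $v\in H^1(\R^3)$, then
\[
|v(x)-v(x')|\le C|x-x'|\big(\cM\na v(x)+\cM\na v(x')\big).
\]

$(ii)$ If the vector field $v\in L^1(\R^3)$ has compact support in $\Om$ and $F:=|\dv v|+|\curl v|\in L^1$, then
\[
\frac{|v(x)-v(x')|}{|x-x'|+h}\le C\big(k_h*F(x)+k_h*F(x')\big).
\]
Moreover, $\|k_h*F\|_1\le C\log(1/h)\|F\|_1$.
\end{lemma}

\pf Part $(i)$ is classical; see \cite{CD}. For $(ii)$, the identity $\Delta v=\na\dv v-\curl\curl v$ represents $v$ by convolutions of $\dv v$ and $\curl v$ with kernels $J$ that are homogeneous of degree $-2$ and smooth away from the origin. With $d=|x-x'|$ and $\varrho=\min\{|x-y|,|x'-y|\}$,
\[
\frac{|J(x-y)-J(x'-y)|}{d+h}\le\frac{C\min\{1,d/\varrho\}}{\varrho^2(d+h)}\le\frac{C}{\varrho^2(\varrho+h)} .
\]
The right-hand side is at most $C(k_h(x-y)+k_h(x'-y))$. The last assertion follows because the integral of $k_h$ over a fixed ball is at most $C\log(1/h)$. \done

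The last tool is Ambrosio's superposition principle.

\begin{lemma}[{\cite[Theorem 8.2.1]{AGS}}]\label{Lsup}
Let $(\sigma_t)_{t\ge T_0}$ be a narrowly continuous family of nonnegative measures on $\R^n$ with the same finite mass. Suppose that $\pa_t\sigma+\dv(V\sigma)=0$ for a Borel field $V$ with $\int_{T_0}^\infty\int|V|^2d\sigma_tdt<\infty$. Then there is a measure $\Lambda$ on $C([T_0,\infty);\R^n)$, concentrated on locally absolutely continuous integral curves of $V$, whose image under evaluation at time $t$ is $\sigma_t$ for every $t\ge T_0$.
\end{lemma}

In \cite{AGS} this is stated on bounded intervals. The version above follows by gluing the measures on consecutive intervals along their common marginals.

\section{Proof of Theorem \ref{T1}}

\step{Step 1. The Lyapunov functional.} By \eqref{P} and \eqref{ES}, there is $K$ such that $\overline{p(\rho(t))}\le K$ for all $t$. Fix a nondecreasing concave $\beta\in C^1[0,\infty)$ with $\beta(s)=s$ for $s\le K+1$ and $\beta(s)=K+2$ for large $s$. Set
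\[
b:=\beta(p(\rho)),\qquad P(t):=\overline{b(t)},
\]
\[
\omega(t):=\int_\Om(b-P)^2dx,\qquad W(t):=\int_\Om(p(\rho)-P)(b-P)\,dx .
\]
Clearly $P\le K$. The mass constraint and \eqref{ES} bound $|\{\rho(t)\ge\rho_s/2\}|$ from below, so that $P\ge C^{-1}$. The two factors in $W$ have the same sign, and
\begin{equation}\label{bp}
\min\{|p(\rho)-P|,1\}\le|b-P|\le|p(\rho)-P| .
\end{equation}
In particular $0\le\omega\le W$.

We claim that, for all $0\le\psi\in\mathcal D(0,\infty)$,
\begin{equation}\label{claim}
\frac12\int_0^\infty\psi W\,dt+\int_0^\infty\psi_t\int_\Om\rho u\cdot\cB b\,dxdt\le C\int_0^\infty\psi\|\na u\|_2^2\,dt .
\end{equation}
This is proved in Step 5. For small $\delta>0$, \eqref{claim} and \eqref{en} show that $V_\delta:=E-\delta\int_\Om\rho u\cdot\cB b\,dx$ satisfies
\[
V_\delta'+\frac\delta2W+\frac\mu2\|\na u\|_2^2\le0\quad\mbox{in }\mathcal D'(0,\infty).
\]
Since $\|\cB b\|_\infty\le C\|\cB b\|_{W^{1,4}}\le C$, the function $V_\delta$ is bounded. Hence
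\begin{equation}\label{W}
\int_0^\infty W\,dt<\infty .
\end{equation}

By Lemma \ref{Lren}, the time derivatives of $\int_\Om b\,dx$ and $\int_\Om b^2dx$ are bounded by $C\|\na u\|_2\in L^2(0,\infty)$. So $P$ and $\omega$ are uniformly continuous, and \eqref{W} gives $\omega(t)\to0$ as $t\to\infty$.

For $0<\eta<1$, put
\[
D_\eta(t):=\{x\in\Om:\ |p(\rho(t,x))-P(t)|>\eta\}.
\]
It follows from \eqref{bp}, \eqref{P} and H\"older's inequality that
\begin{equation}\label{D}
|D_\eta|\le\frac{\omega}{\eta^{2}},\qquad\int_{D_\eta}(1+\rho^\ga)\,dx\le C(\eta)W,\qquad\lim_{t\to\infty}\int_{D_\eta}\rho\,dx=0 .
\end{equation}
Consequently, by \eqref{W} and \eqref{ES},
\begin{equation}\label{Ddiv}
\int_0^\infty\int_{D_\eta}|\dv u|\,dxdt\le C(\eta)\int_0^\infty W^{1/2}\|\na u\|_2\,dt<\infty .
\end{equation}

\step{Step 2. The masses of the phases.} Fix $P_*>0$, and let $r_1<\dots<r_N$ be the solutions of $p(r)=P_*$. Choose $\te_j\in\mathcal D(0,\infty)$ with disjoint supports, $0\le\te_j\le1$, and $\te_j=1$ near $r_j$. Take $\eta$ so small that every $r\ge0$ with $|p(r)-P_*|\le2\eta$ is an interior point of one of the sets $\{\te_j=1\}$. In this step we consider only times $t$ with $|P(t)-P_*|\le\eta$. At such times,
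\begin{equation}\label{out}
\sum_j\te_j(\rho)=1\quad\mbox{and}\quad\te_1'(\rho)=\dots=\te_N'(\rho)=0\qquad\mbox{outside }D_\eta(t).
\end{equation}
By Lemma \ref{Lren}, the function $M_j(t):=\int_\Om\rho\te_j(\rho)\,dx$ is locally absolutely continuous, with $M_j'=-\int_\Om\rho^2\te_j'(\rho)\dv u\,dx$. Therefore
\begin{equation}\label{Mj}
|M_j'|\le C\int_{D_\eta}|\dv u|\,dx,\qquad\Big|\sum_jM_j-M\Big|\le\int_{D_\eta}\rho\,dx .
\end{equation}

Suppose in addition that $P_*$ is regular. We then choose $\te_j$ supported in a compact interval around $r_j$ on which $p'\ne0$. For small $\eta$, the branch $r_j(s)$ lies in this interval whenever $|s-P_*|\le\eta$. For such $s$, define
\begin{equation}\label{cdef}
\mathcal C(\rho,s):=\sum_j\te_j(\rho)\Big(\frac\rho{r_j(s)}-1\Big).
\end{equation}
On the support of $\te_j$ we have $|\rho-r_j(s)|\le C|p(\rho)-s|$. So \eqref{bp} gives
\begin{equation}\label{cb}
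|\mathcal C(\rho,s)|\le C\min\{|p(\rho)-s|,1\}\le C\big(|b-P|+|P-s|\big).
\end{equation}
We integrate \eqref{cdef} over $\Om$ with $s=P(t)$. By \eqref{cb}, \eqref{out} and \eqref{D},
\begin{equation}\label{vol}
\Big|\sum_j\frac{M_j(t)}{r_j(P(t))}-|\Om|\Big|\le C\omega(t)^{1/2}.
\end{equation}

\step{Step 3. Convergence of $P(t)$.} Suppose that $\liminf P<\limsup P$. Choose a regular value $P_*$ and a number $\eta$ as in Step 2, such that $I:=[P_*-\eta,P_*+\eta]$ lies strictly between these two limits. Since $P$ is continuous, there are intervals $[s_n,t_n]$ with $s_n\to\infty$ and $P([s_n,t_n])=I$.

By \eqref{Mj} and \eqref{Ddiv}, the oscillation of $M_j$ on $[s_n,t_n]$ tends to zero. Along a subsequence, $M_j(s_n)\to M_j^*\ge0$, and $\sum_jM_j^*=M$ by \eqref{Mj} and \eqref{D}. Given $s\in I$, apply \eqref{vol} at a time in $[s_n,t_n]$ at which $P=s$, and let $n\to\infty$. This gives $\sum_jM_j^*/r_j(s)=|\Om|$ for all $s\in I$, contrary to (N). Hence $P(t)\to P_\infty>0$.

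\step{Step 4. Proof of \eqref{r1} and \eqref{r2}.} From now on we use Step 2 with $P_*=P_\infty$, and we fix $T_0$ such that $|P(t)-P_\infty|\le\eta$ for $t\ge T_0$. By \eqref{Mj} and \eqref{Ddiv}, $M_j'\in L^1(T_0,\infty)$. So $M_j(t)$ has a limit, which we write as $\alpha_jr_j$, and $\sum_j\alpha_jr_j=M$.

Since $\omega\to0$, \eqref{bp} shows that $p(\rho(t))\to P_\infty$ in measure. Thus the distance from $\rho(t)$ to $\{r_1,\dots,r_N\}$ tends to zero in measure. Together with \eqref{D} and \eqref{out}, this yields
\begin{equation}\label{conc}
\sum_j\|(\rho-r_j)\te_j(\rho)\|_1+\Big\|1-\sum_j\te_j(\rho)\Big\|_1+\Big\|\rho-\sum_jr_j\te_j(\rho)\Big\|_1\to0 .
\end{equation}
Hence $\int_\Om\te_j(\rho)\,dx\to\alpha_j$. This proves \eqref{r2} and $\sum_j\alpha_j=|\Om|$.

Next, take $K_0>\rho_s$ so large that $p>K+1$ on $[K_0,\infty)$ and $G(\rho)-G(K_0)\ge C^{-1}\rho^\ga$ for $\rho\ge2K_0$. As $G$ is increasing on $[\rho_s,\infty)$, the function
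\[
e(t):=\int_\Om\Big(\frac12\rho|u|^2+G(\rho)-G(\min\{\rho,K_0\})\Big)dx
\]
is nonnegative. It is integrable on $(0,\infty)$ by \eqref{ES2}, \eqref{D} and \eqref{W}. On the other hand, $E$ has an essential limit by \eqref{en}, and $E-e\to\sum_j\alpha_jG(r_j)$ by \eqref{r2}. So $e$ has an essential limit, which must be zero. We conclude that
\begin{equation}\label{tail}
\operatorname*{ess\,lim}_{t\to\infty}\Big(\int_\Om\rho|u|^2dx+\int_{\{\rho\ge2K_0\}}\rho^\ga dx\Big)=0,\qquad\sum_j\alpha_jG(r_j)\le E_0 .
\end{equation}
Combined with the convergence of $p(\rho)$ in measure, this gives \eqref{r1}.

\step{Step 5. Proof of \eqref{claim}.} Let $\Phi_\eps:=\cB[b]_\eps$. By Lemmas \ref{Lren} and \ref{LSt}, $\Phi_\eps\in H^1_{\rm loc}(0,\infty;W^{2,4}(\Om))$. Remark \ref{Rtest} allows us to test \eqref{NS}$_2$ with $\psi\Phi_\eps$, which gives
\begin{equation}\label{test}
\begin{aligned}
&\int_0^\infty\psi\int_\Om p(\rho)\big([b]_\eps-\overline{[b]_\eps}\big)dxdt+\int_0^\infty\psi_t\int_\Om\rho u\cdot\Phi_\eps\,dxdt\\
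&\qquad=\int_0^\infty\psi\,(I_1+I_2+I_3)\,dt,
\end{aligned}
\end{equation}
where
\[
I_1:=-\int_\Om\rho u\cdot\pa_t\Phi_\eps\,dx,\qquad I_2:=-\int_\Om\rho u\otimes u:\na\Phi_\eps\,dx,
\]
\[
I_3:=\int_\Om\big(\mu\na u:\na\Phi_\eps+(\mu+\lambda)\dv u\dv\Phi_\eps\big)dx .
\]
Since $b$ is bounded, it follows from \eqref{com}, \eqref{neg} and Lemma \ref{LSt} that
\[
\|\pa_t\Phi_\eps\|_6\le C\|[b]_\eps u\|_6+C\|h_\eps\|_2\le C\|\na u\|_2,\qquad\|\na\Phi_\eps\|_{q_0'}\le C .
\]
Thus $|I_1|+|I_2|\le C\|\na u\|_2^2$ by \eqref{ES2}. Moreover,
\[
|I_3|\le C\|\na u\|_2\big\|[b]_\eps-\overline{[b]_\eps}\big\|_2\to C\|\na u\|_2\,\omega^{1/2}\le\frac12W+C\|\na u\|_2^2 .
\]
As $\eps\to0$, $[b]_\eps\to b$ boundedly and almost everywhere. Because $b-P$ has mean zero, the first term of \eqref{test} tends to $\int_0^\infty\psi W\,dt$. The second term tends to the second term of \eqref{claim}. This proves \eqref{claim} and Theorem \ref{T1}. \done

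\section{Proof of Theorem \ref{T2}}

It suffices to prove the convergence in $L^1(\Om)$. Indeed, \eqref{tail} then gives convergence in $L^\ga(\Om)$ outside a null set of times, and this set is removed by Fatou's lemma and the continuity of $\rho$ in $L^1(\Om)$.

If only one $\alpha_j$ is positive, \eqref{conc} shows that $\rho(t)\to r_j$ in $L^1(\Om)$. We therefore assume \eqref{nd}. We keep the notation of Section 3, with $P_*=P_\infty$ and with the cut-offs $\te_j$ chosen as for a regular value.

\step{Step 1. An identity for $\dv u$.} At $s=P_\infty$ and $M_j=\alpha_jr_j$, the function $\sum_jM_j/r_j(s)$ equals $|\Om|$, and its derivative in $s$ is
\[
-\sum_j\frac{\alpha_j}{r_jp'(r_j)}\ne0 .
\]
After increasing $T_0$, the implicit function theorem gives a $C^1$ function $Q$ of $(M_1,\dots,M_N)$ such that $Q(t):=Q(M_1(t),\dots,M_N(t))$ satisfies
\[
\sum_j\frac{M_j(t)}{r_j(Q(t))}=|\Om|\quad\mbox{and}\quad|Q(t)-P_\infty|\le\eta\quad\mbox{for }t\ge T_0,\qquad Q(t)\to P_\infty .
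\]
Since $M_j'\in L^1(T_0,\infty)$, and by \eqref{vol}, we have (increasing $T_0$ again if necessary)
\begin{equation}\label{Q}
Q'\in L^1(T_0,\infty),\qquad|P-Q|\le C\omega^{1/2}.
\end{equation}

Set $c(t,x):=\mathcal C(\rho(t,x),Q(t))$. Applying Lemma \ref{Lren} to $\rho\te_j(\rho)$ and $\te_j(\rho)$, we obtain
\begin{equation}\label{ceq}
c_t+\dv(cu)+\dv u=g\quad\mbox{in }\mathcal D'((T_0,\infty)\times\R^3),
\end{equation}
where
\[
g:=(1-\rho\,\mathcal C_\rho+\mathcal C)\dv u+Q'\mathcal C_s .
\]
A direct computation gives
\[
\rho\,\mathcal C_\rho-\mathcal C=\sum_j\te_j(\rho)+\sum_j\rho\te_j'(\rho)\Big(\frac\rho{r_j(Q)}-1\Big).
\]
This expression is bounded, and by \eqref{out} it equals $1$ outside $D_\eta(t)$. The function $\mathcal C_s$ is bounded as well. Hence \eqref{cb}, \eqref{Q}, \eqref{W} and \eqref{Ddiv} yield
\begin{equation}\label{cg}
\int_{T_0}^\infty\big(\|c\|_2^2+\|g\|_1\big)dt<\infty .
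\end{equation}

\step{Step 2. Decomposition of the velocity.} Define
\[
\xi:=-\cS(\mu^{-1}\rho u,\,c).
\]
Lemma \ref{LSt} and \eqref{ES2} give $\|\xi\|_{H^1}\le C(\|\na u\|_2+\|c\|_2)$, so that
\begin{equation}\label{xi}
\xi\in L^2(T_0,\infty;H^1_0(\Om)).
\end{equation}
We claim that
\begin{equation}\label{dec}
\xi_t+u\cdot\na\xi=u-w,\qquad w\in L^1((T_0,\infty)\times\Om),
\end{equation}
and that, for every open $\Om'\Subset\Om$,
\begin{equation}\label{dec2}
\dv w,\ \curl w\in L^1((T_0,\infty)\times\Om').
\end{equation}
The proof is given in Step 6. We extend $\xi$ and $w$ by zero and fix Borel representatives of all functions.

\step{Step 3. Particles and their phases.} Let $\Theta:=\sum_jj\te_j$ and $A:=-\rho\Theta'(\rho)\dv u$. Let $\sigma_t$ be the image of $\rho(t,x)\,dx$ under the map
\[
x\mapsto(x,\Theta(\rho(t,x)))\in\R^3\times\R .
\]
For $\chi\in C^1(\R)$, the function $r\mapsto r\chi(\Theta(r))-r\chi(0)$ has compact support in $(0,\infty)$. So Lemma \ref{Lren} and \eqref{NS}$_1$ give
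\[
\pa_t\big(\rho\chi(\Theta(\rho))\big)+\dv\big(\rho\chi(\Theta(\rho))u\big)=\rho\chi'(\Theta(\rho))A .
\]
This says that $\sigma_t$ solves the continuity equation in $\R^4$ with the field $(u,A)$. The integrability required in Lemma \ref{Lsup} follows from \eqref{ES} and \eqref{ES2}. We obtain a measure $\Lambda$ of mass $M$ on paths $(X,Y)$ in $\overline\Om\times\R$ such that
\[
X'=u(t,X),\qquad Y'=A(t,X).
\]
For each $t\ge T_0$, the law of $X(t)$ is $\rho(t)\,dx$, and
\begin{equation}\label{graph}
Y(t)=\Theta(\rho(t,X(t)))\qquad\Lambda\mbox{-a.e.}
\end{equation}

By \eqref{out} and \eqref{Ddiv},
\[
\int\!\!\int_{T_0}^\infty|Y'|\,dt\,d\Lambda\le C\int_{T_0}^\infty\int_{D_\eta}|\dv u|\,dxdt<\infty .
\]
Thus $Y(t)$ has a limit $Y_\infty$ for almost every path. By \eqref{out} and \eqref{D},
\begin{equation}\label{lab}
\Lambda\big\{Y(t)\notin\{1,\dots,N\}\big\}\le\int_{D_\eta(t)}\rho\,dx\to0 .
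\end{equation}
Hence $Y_\infty\in\{1,\dots,N\}$ almost everywhere. In particular, the sets
\[
\mathcal G_T:=\{Y(t)\ge1/2\ \mbox{ for all }t\ge T\},\qquad T\ge T_0,
\]
increase to a set of full measure as $T\to\infty$. Let $K_1:=\max\operatorname{supp}\Theta$. By \eqref{graph}, $\rho(t,X(t))\le K_1$ almost everywhere on $\mathcal G_T$ when $t\ge T$. Therefore
\begin{equation}\label{marg}
\int_{\mathcal G_T}f(X(t))\,d\Lambda\le K_1\int_\Om f\,dx\qquad\mbox{for Borel }f\ge0\mbox{ and }t\ge T .
\end{equation}

\step{Step 4. Convergence of the trajectories.} Let $\xi^\eps$ be a mollification of $\xi$ in $(t,x)$. By \eqref{xi} and \eqref{dec}, both $\xi_t$ and $u\cdot\na\xi$ belong to $L^1_{\rm loc}(T_0,\infty;L^1(\R^3))$. In this space,
\[
\xi^\eps\to\xi,\qquad\xi^\eps_t+u\cdot\na\xi^\eps\to u-w .
\]
By \eqref{marg}, along a subsequence the functions $t\mapsto\xi^\eps(t,X(t))$ converge in $W^{1,1}_{\rm loc}(T,\infty)$ for almost every path in $\mathcal G_T$. The limit $\Xi$ is locally absolutely continuous and satisfies
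\begin{equation}\label{Xi}
\Xi(t)=\xi(t,X(t)),\qquad\Xi'(t)=(u-w)(t,X(t))\qquad\mbox{for a.e. }t>T .
\end{equation}
Using \eqref{marg} again, we have for almost every path in $\mathcal G_T$
\[
\int_T^\infty\big(|u|^2+|\xi|^2+|w|\big)(t,X(t))\,dt<\infty .
\]
So $\Xi\in L^2$ and $\Xi'\in L^2+L^1$ on $(T,\infty)$. It follows that $\Xi$ is uniformly continuous and $\Xi(t)\to0$. Furthermore, $(X-\Xi)'=w(t,X)$ is integrable. As $T$ is arbitrary, the limit
\[
X_\infty:=\lim_{t\to\infty}X(t)
\]
exists $\Lambda$-almost everywhere. By \eqref{marg}, its law is absolutely continuous. In particular $X_\infty\in\Om$ almost everywhere.

Let $n_j\in L^1(\Om)$ be the density of the image of $\Lambda|_{\{Y_\infty=j\}}$ under $X_\infty$. By \eqref{lab}, $1_{\{Y(t)=j\}}\to1_{\{Y_\infty=j\}}$ in $\Lambda$-measure. Using \eqref{out}, \eqref{D} and \eqref{graph}, we get for $\varphi\in C(\overline\Om)$
\[
\int_\Om\varphi\rho\te_j(\rho)\,dx=\int\varphi(X(t))1_{\{Y(t)=j\}}\,d\Lambda+o(1)\to\int_\Om\varphi n_j\,dx .
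\]
In view of \eqref{conc}, this implies
\begin{equation}\label{weak}
\te_j(\rho(t))\rightharpoonup\frac{n_j}{r_j}\quad\mbox{weakly-}*\mbox{ in }L^\infty(\Om),\qquad\sum_j\frac{n_j}{r_j}=1 .
\end{equation}

\step{Step 5. The phases do not mix.} We show that $\min\{n_i,n_j\}=0$ almost everywhere for $i\ne j$. Suppose otherwise. For $l\in\{i,j\}$ and $T\ge T_0$, set
\[
H_l:=\big\{\operatorname{dist}(X(t),\pa\Om)\ge1/T\ \mbox{ and }\ |Y(t)-l|\le1/4\ \mbox{ for all }t\ge T\big\}\subset\mathcal G_T .
\]
As $T\to\infty$, these sets increase to $\{Y_\infty=l\}$ up to a null set. Let $n_l^T$ be the density of the image of $\Lambda|_{H_l}$ under $X_\infty$. We can fix $T$ so that $n:=\min\{n_i^T,n_j^T\}$ satisfies $\vartheta:=\int_\Om n\,dx>0$.

Disintegrate $\Lambda|_{H_l}=\int_\Om\Lambda^l_x\,n_l^T(x)\,dx$ with respect to $X_\infty$, and define a measure on pairs of paths $(X,Y),(\tilde X,\tilde Y)$ by
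\[
\Pi:=\int_\Om\Lambda^i_x\otimes\Lambda^j_x\,n(x)\,dx .
\]
It has mass $\vartheta$, and its marginals are bounded by $\Lambda|_{H_i}$ and $\Lambda|_{H_j}$. So both marginals satisfy \eqref{marg}. Put $Z:=X-\tilde X$. By construction, $Z(t)\to0$ $\Pi$-almost everywhere. On the other hand $Y(\tau)\ne\tilde Y(\tau)$ for $\tau>T$, so \eqref{graph} shows that
\begin{equation}\label{apart}
Z(\tau)\ne0\quad\Pi\mbox{-a.e., for each fixed }\tau>T .
\end{equation}

Let $f_h(z):=\frac12\log(1+|z|^2/h^2)$. Then
\[
|\na f_h(z)|\le\frac C{|z|+h},\qquad|\na^2f_h(z)|\le\frac C{(|z|+h)^2}.
\]
Consider
\begin{equation}\label{L}
L_h(t):=f_h(Z(t))-\na f_h(Z(t))\cdot(\Xi(t)-\tilde\Xi(t)),
\end{equation}
and write $\delta v:=v(t,X(t))-v(t,\tilde X(t))$. Since $Z'=\delta u$, \eqref{Xi} shows that the terms linear in $u$ cancel:
\[
L_h'=\na f_h(Z)\cdot\delta w-\na^2f_h(Z):(\delta u\otimes\delta\xi).
\]

Choose $\zeta\in\mathcal D(\Om)$ with $\zeta=1$ where $\operatorname{dist}(x,\pa\Om)\ge1/T$, and put $F:=|\dv(\zeta w)|+|\curl(\zeta w)|$. By \eqref{dec} and \eqref{dec2}, $F\in L^1((T_0,\infty)\times\Om)$. We apply Lemma \ref{Ldq}$(ii)$ to $\zeta w$ and Lemma \ref{Ldq}$(i)$ to $u$ and $\xi$. The exceptional null sets do not matter, by \eqref{marg}. Using \eqref{marg}, the Cauchy-Schwarz inequality and the $L^2$ boundedness of $\cM$, we obtain for a.e.\ $t>T$
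\begin{equation}\label{Lest}
\int|L_h'(t)|\,d\Pi\le C\log(1/h)\|F(t)\|_1+C\|\na u(t)\|_2\|\na\xi(t)\|_2 .
\end{equation}

For fixed $h$ we have $L_h(t)\to0$ as $t\to\infty$, $\Pi$-almost everywhere. Hence, by \eqref{apart},
\[
f_h(Z(\tau))\le\frac{C|\Xi(\tau)-\tilde\Xi(\tau)|}{|Z(\tau)|}+\int_\tau^\infty|L_h'|\,dt .
\]
The first term on the right is finite and independent of $h$, while $f_h(Z(\tau))/\log(1/h)\to1$ as $h\to0$. We divide by $\log(1/h)$ and let $h\to0$ along a sequence. Fatou's lemma, \eqref{Lest}, \eqref{ES} and \eqref{xi} give
\[
\vartheta\le\liminf_{h\to0}\frac1{\log(1/h)}\int\!\!\int_\tau^\infty|L_h'|\,dt\,d\Pi\le C\int_\tau^\infty\|F\|_1\,dt .
\]
Letting $\tau\to\infty$ yields $\vartheta=0$, a contradiction.

It now follows from \eqref{weak} that $n_j/r_j=1_{\Om_j}$ for a measurable partition of $\Om$, and $|\Om_j|=\alpha_j$. Since $0\le\te_j\le1$,
\[
\|\te_j(\rho(t))-1_{\Om_j}\|_1=\int_{\Om_j}(1-\te_j(\rho(t)))\,dx+\int_{\Om\setminus\Om_j}\te_j(\rho(t))\,dx\to0 .
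\]
Together with \eqref{conc}, this gives $\rho(t)\to\rho_\infty$ in $L^1(\Om)$.

\step{Step 6. Proof of \eqref{dec} and \eqref{dec2}.} Let $\varphi\in L^4(\Om)$. By Lemma \ref{LSt}, $z_\varphi\in C^1(\overline\Om)$ and
\[
\|\na z_\varphi\|_\infty+\|\pi_\varphi\|_\infty+\|\na\pi_\varphi\|_4\le C\|\varphi\|_4 .
\]
By \eqref{du2},
\[
\int_\Om\xi\cdot\varphi\,dx=-\frac1\mu\int_\Om\rho u\cdot z_\varphi\,dx+\int_\Om c\,\pi_\varphi\,dx .
\]
We differentiate in time, testing \eqref{NS}$_2$ with $z_\varphi$ and \eqref{ceq} with an extension of $\pi_\varphi$. The pressure drops out because $\dv z_\varphi=0$. Using \eqref{du1} with $v=u$, we find $\xi_t=u-y$, where $y$ is defined by
\begin{equation}\label{y}
\int_\Om y\cdot\varphi\,dx=\int_\Om\Big(\frac1\mu\rho u\otimes u:\na z_\varphi-cu\cdot\na\pi_\varphi-g\pi_\varphi\Big)dx .
\end{equation}
In particular,
\[
\|y\|_{4/3}\le C\big(\|\na u\|_2^2+\|c\|_2\|u\|_4+\|g\|_1\big)\in L^1(T_0,\infty).
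\]
Since $u\cdot\na\xi\in L^1((T_0,\infty)\times\Om)$ by \eqref{xi}, \eqref{dec} holds with $w:=y-u\cdot\na\xi$.

Next, for $u,\xi\in H^1$ we have, by density,
\begin{equation}\label{prod}
\pa_j(u\cdot\na\xi_i)=\dv(u\,\pa_j\xi_i)+\pa_ju\cdot\na\xi_i-\dv u\,\pa_j\xi_i\quad\mbox{in }\mathcal D'(\Om).
\end{equation}
Recall that $\dv\xi=\overline c-c$, and note that $\frac d{dt}\overline c=\overline g$ by \eqref{ceq}. Taking the divergence of \eqref{dec} and using \eqref{prod} and \eqref{ceq}, we get
\[
\dv w=g-\overline g-c\dv u-\sum_i\pa_iu\cdot\na\xi_i .
\]
This belongs to $L^1((T_0,\infty)\times\Om)$ by \eqref{cg} and \eqref{xi}.

Finally, we estimate the curl. If $\varphi=-\Delta\curl\chi$ with $\chi\in\mathcal D(\Om)$, then $z_\varphi=\curl\chi$ and $\pi_\varphi=0$. So \eqref{y} and the definition of $\xi$ give, for a.e.\ $t$,
\[
\mu\Delta\curl y=\curl\dv(\rho u\otimes u),\qquad\mu\Delta\curl\xi=\curl(\rho u)\qquad\mbox{in }\mathcal D'(\Om).
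\]
In each equation we subtract the Newtonian potential of the right-hand side, formed with $\rho u\otimes u$ and $\rho u$ extended by zero. What remains is harmonic in $\Om$. The Calder\'on-Zygmund inequality and the interior estimates for harmonic functions yield
\[
\|\curl y\|_{L^1(\Om')}\le C\big(\|\rho|u|^2\|_{q_0}+\|y\|_1\big),
\]
\[
\|\na\curl\xi\|_{L^{6/5}(\Om')}\le C\big(\|\rho u\|_{6/5}+\|\xi\|_{H^1}\big).
\]
By \eqref{prod}, $\curl(u\cdot\na\xi)$ is the sum of $u\cdot\na\curl\xi$ and of terms bounded by $C|\na u||\na\xi|$. Hence, by \eqref{ES2},
\[
\|\curl w\|_{L^1(\Om')}\le C\big(\|\na u\|_2^2+\|\xi\|_{H^1}^2+\|y\|_1\big)\in L^1(T_0,\infty).
\]
This proves \eqref{dec2} and Theorem \ref{T2}. \done

\appendix
\section{Appendix}

Here we specialize the results to laws of van der Waals type. For such a law, $p(r)=P$ has three solutions $r_1<\rho_-<r_2<\rho_+<r_3$ if $p(\rho_+)<P<p(\rho_-)$. It has two solutions at the endpoints of this interval and one solution otherwise.

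\medskip
\noindent{\it Proof of Corollary \ref{cor}.} $(i)$ If more than one $\alpha_j$ is positive, then $p(r)=P_\infty$ has a solution below $\rho_-$ and one above $\rho_+$. So $P_\infty$ is regular and $\alpha_2=0$, and the sum in \eqref{nd} is positive.

$(ii)$ If there are at most two solutions $r_j$, the constraints $\sum\alpha_j=|\Om|$ and $\sum\alpha_jr_j=M$ determine $(\alpha_j)$. If there are three, the admissible triples form a segment, possibly a point, which contains a triple with $\alpha_2=0$. The sum in \eqref{nd} is affine on this segment and positive at that triple. Hence it vanishes at most once.

$(iii)$ We have $G''=p'/\rho$, and the tangent to $G$ at $r>0$ takes the value $-p(r)<0=G(0)$ at the origin. Therefore
\[
0<\rho_v<\rho_-<\rho_+<\rho_l,\qquad p(\rho_v)=p(\rho_l).
\]
The function $G-\ell$ is nonnegative and superlinear, and it vanishes only at $\rho_v$ and $\rho_l$. By \eqref{tail},
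\[
\sum_j\alpha_j(G-\ell)(r_j)\le E_0-|\Om|\ell(\rho_s)<\delta_0 .
\]
As $\delta_0\to0$, the volume and the mass carried by the $r_j$ outside fixed neighborhoods of $\rho_v$ and $\rho_l$ tend to zero. Since $\rho_v<\rho_s<\rho_l$, each of the two neighborhoods carries a volume bounded from below. So for small $\delta_0$, the number $P_\infty$ is close to the regular value $p(\rho_v)$ and $\alpha_2$ is small. The sum in \eqref{nd} is then positive. \done

\begin{lemma}\label{LN}
Let $p$ be of van der Waals type, real analytic near $p^{-1}([p(\rho_+),p(\rho_-)])$, with $p''(\rho_\pm)\ne0$. If $\sum_{j=1}^31/r_j(P)$ is not constant on $(p(\rho_+),p(\rho_-))$, then {\rm(N)} holds for every $M$.
\end{lemma}

\pf Suppose that $\sum_jM_j/r_j(P)=|\Om|$ on an interval of regular values. This is impossible with a single branch, so there are three. By analyticity, the identity extends to $(p(\rho_+),p(\rho_-))$. Differentiating it gives
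\[
\sum_{j=1}^3\frac{M_j}{r_j^2p'(r_j)}=0 .
\]
As $P\uparrow p(\rho_-)$, we have $r_1,r_2\to\rho_-$, $p'(r_1)\to0$ and $p'(r_1)/p'(r_2)\to-1$. Multiplying by $p'(r_1)$ and passing to the limit, we get $M_1=M_2$. In the same way, $P\downarrow p(\rho_+)$ gives $M_2=M_3$. So $\sum_j1/r_j$ is constant, a contradiction. \done

The cubic virial law $p=c_1\rho-c_2\rho^2+c_3\rho^3$, with $c_i>0$ and $3c_1c_3<c_2^2<4c_1c_3$, satisfies \eqref{P} with $\ga=3$ and is of van der Waals type. Vieta's formulas give $\sum_j1/r_j=c_1/P$, so Lemma \ref{LN} applies. For the van der Waals isotherm
\begin{equation}\label{vdw}
p(\rho)=\frac{\kappa\rho}{1-B\rho}-A_0\rho^2,\qquad0\le\rho<\frac1B,\qquad\frac{A_0}{4B}<\kappa<\frac{8A_0}{27B},
\end{equation}
they give $\sum_j1/r_j=B+\kappa/P$. Hence Lemma \ref{exist}, Theorems \ref{T1} and \ref{T2} and Corollary \ref{cor} apply to \eqref{vdw}, once it is continued by a power law beyond a density at which it exceeds $p(\rho_-)$.

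The singular law can also be treated without this modification, although we do not assert the existence of weak solutions for it.

\begin{theorem}
Let $\Om$ be as in Lemma \ref{exist}, let $p$ be given by \eqref{vdw}, and let $\rho_s<1/B$ and $E_0<\infty$. Suppose that $(\rho,u)$ satisfies Definition \ref{def} with $\ga=2$, that $\rho<1/B$ almost everywhere, and that $p(\rho)\in L^1((0,T)\times\Om)$ for all $T$. Then the conclusions of Theorems \ref{T1} and \ref{T2} hold, except that $p(\rho)\to P_\infty$ is asserted only in measure.
\end{theorem}

\pf Only the choices of $K$ and $K_0$ in Section 3 need to be changed. Fix $\rho_1\in(\rho_s,1/B)$. By Chebyshev's inequality, $|\{\rho(t)>\rho_1\}|\le(\rho_s/\rho_1)|\Om|$. Hence, for large $K$,
\[
P(t)\le\max_{[0,\rho_1]}p+\frac{\rho_s}{\rho_1}(K+2)\le K .
\]
The function $\beta\circ p$, extended by the constant $K+2$, is admissible in \eqref{ren}. The proof of \eqref{claim} uses only the local integrability of $p(\rho)$, so \eqref{W} holds. In Step 4 of Section 3 we take $K_0$ close to $1/B$. Then $e$ is integrable, because $G\le C(1+p)$ and $\int_{D_\eta}(1+p(\rho))\,dx\le CW$. All other steps are unchanged, with the cut-offs $\te_j$ supported in $(0,1/B)$. \done

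\end{document}
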